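# A short proof of the Marcus–Minc inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcus and Minc conjectured that $\operatorname{per}A\ge\operatorname{per}\frac{nJ_n-A}{n-1}$ for every doubly stochastic $n\times n$ matrix $A$. Lavi proved this in September 2026 and determined all equality cases. We give a short, self-contained proof of the full theorem. Lavi's tensor-power estimate for sums of subpermanents is replaced by one differentiation and the Bonferroni inequalities. All orders $n\ge4$ are treated together, and the final comparison of constants is $4(n-2)\ge 2n$.

## 1. Introduction

Let $\Omega_n$ be the set of doubly stochastic $n\times n$ matrices. Write $\mathbf 1$ for the all-ones vector and $E$ for the all-ones matrix, and let $J_n=E/n$. For $A=(a_{ij})\in\Omega_n$ put

$$
\tau(A)=\frac{E-A}{n-1},\qquad d_n=\operatorname{per}J_n=\frac{n!}{n^n},\qquad r^2=\sum_{i,j}\Big(a_{ij}-\frac1n\Big)^2 .
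$$

**Theorem.** *For every $n\ge2$ and every $A\in\Omega_n$,*

$$\operatorname{per}A\ge\operatorname{per}\tau(A).$$

*Equality holds exactly in the following cases:*

1. *$n=2$ and $A$ is arbitrary;*
2. *$n=3$, and $A=J_3$ or $A=(E-P)/2$ for a permutation matrix $P$;*
3. *$n\ge4$ and $A=J_n$.*

**Previous work.** Marcus and Minc [1] conjectured the inequality in 1967. Wang [2] proved it for $n=3$ and found the six exceptional matrices, and Foregger [3] proved it for $n=4$. Other partial results are surveyed in [4]. The only previous proof of the full theorem that I know is Lavi's [5].

Lavi bounds $\operatorname{per}A$ from below and $\operatorname{per}\tau(A)$ from above in terms of $r^2$. We keep this plan and prove the following two bounds.

**Proposition 1.** *If $n\ge4$ and $A\in\Omega_n$, then $\displaystyle \frac{\operatorname{per}\tau(A)}{d_n}\le 1+\frac{r^2}{4(n-2)}$.*

**Proposition 2.** *If $n\ge2$ and $A\in\Omega_n$, then $\displaystyle \frac{\operatorname{per}A}{d_n}\ge \exp\Big(\frac{r^2}{2n}\Big)$.*

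**Proof of the Theorem for $n\ge4$.** Equality holds at $J_n$ because $\tau(J_n)=J_n$. If $A\ne J_n$, then $r^2>0$. Since $4(n-2)\ge2n$,

$$
\frac{\operatorname{per}\tau(A)}{d_n}\le1+\frac{r^2}{2n}<\exp\Big(\frac{r^2}{2n}\Big)\le\frac{\operatorname{per}A}{d_n}.\qquad\square
$$

**What is new.** The new part is Proposition 1 and its proof.

- The upper bound in [5] estimates the subpermanent sums of $A-J_n$ of every order. It uses tensor powers, isotropy of one-factor marginals, a singular value decomposition and operator inequalities. Our proof estimates a single quadratic form by counting.
- To compare the two bounds, [5] estimates a truncated exponential series for $n\ge5$. For $n=4$ it needs a separate computation and a third-order correction to the lower bound. Proposition 1 makes all three steps unnecessary.

Proposition 2 is not new. It is a weaker form of Lavi's lower bound, which rests on Gurvits's method [6] and a one-column estimate of Laurent and Schrijver [7]. Some argument of this strength is unavoidable: for $n\ge3$ the iterates $\tau^k(A)$ tend to $J_n$, so the Theorem implies van der Waerden's inequality $\operatorname{per}A\ge d_n$. We prove Proposition 2 in full. Restricting to positive matrices from the start removes the degenerate cases and the theorems of Hurwitz and Gauss–Lucas from the argument.

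Our two propositions are designed only to give the Theorem. The auxiliary estimates of [5] have better constants, except for the upper bound at $n=4$.

## 2. The upper bound

We regard the permanent as a symmetric multilinear function of the columns. Let $a_1,\dots,a_n$ be the columns of $A$, and let $|\cdot|$ be the Euclidean norm.

We use the Bonferroni inequalities: for numbers $u_j\in[0,1]$,

$$
0\le\prod_j(1-u_j)-\Big(1-\sum_ju_j\Big)\le\sum_{j<k}u_ju_k. \tag{1}
$$

Indeed, the middle expression equals $\sum_k u_k\big(1-\prod_{j<k}(1-u_j)\big)$, and the factor multiplying $u_k$ lies between $0$ and $\sum_{j<k}u_j$.

**Lemma.** *Let $n\ge4$, $A\in\Omega_n$ and $0\le t\le1$. If $y\in\mathbb R^n$ has coordinate sum zero, then*

$$
-\operatorname{per}(y,\,y,\,\mathbf 1-ta_3,\dots,\mathbf 1-ta_n)\le K|y|^2,\qquad\text{where } K=\frac{(n-3)!\,(n-1)^2}{4}.
$$

**Proof.** Put $m=n-2\ge2$. In this proof the column indices $j,k$ range over the $m$ values $3,\dots,n$. Let $w_i=\sum_ja_{ij}\in[0,1]$. By (1) and $t^2\le t$, the left side of the lemma equals

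$$
-\sum_{\pi\in S_n}y_{\pi(1)}y_{\pi(2)}\,(L_\pi+R_\pi),
$$

where

$$
L_\pi=1-t\sum_ja_{\pi(j),j},\qquad 0\le R_\pi\le t\sum_{j<k}a_{\pi(j),j}\,a_{\pi(k),k}.
$$

*The linear part.* For $i\ne l$, the sum of $L_\pi$ over the permutations with $\pi(1)=i$ and $\pi(2)=l$ is

$$
m!-t\,(m-1)!\,(m-w_i-w_l)=(m-1)!\,\big[(1-t)m+t(w_i+w_l)\big].
$$

Since $\sum_{l\ne i}y_l=-y_i$, it follows that

$$
-\sum_\pi y_{\pi(1)}y_{\pi(2)}L_\pi=(m-1)!\sum_i\big[(1-t)m+2tw_i\big]y_i^2. \tag{2}
$$

*The remainder.* Fix columns $j<k$ and rows $p\ne q$. The sum of $(y_{\pi(1)}-y_{\pi(2)})^2$ over the permutations with $\pi(j)=p$ and $\pi(k)=q$ is

$$
(m-2)!\sum_{i,l\notin\{p,q\}}(y_i-y_l)^2\le 2m\,(m-2)!\sum_{i\notin\{p,q\}}y_i^2 .
$$

Multiply by $a_{pj}a_{qk}$ and sum over $p\ne q$. As the columns of $A$ sum to one, we get

$$
\sum_\pi(y_{\pi(1)}-y_{\pi(2)})^2\,a_{\pi(j),j}\,a_{\pi(k),k}\le2m\,(m-2)!\sum_i(1-a_{ij})(1-a_{ik})\,y_i^2 .
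$$

For each $i$, the $m$ numbers $1-a_{ij}$ have sum $m-w_i$, so Cauchy–Schwarz gives

$$
\sum_{j<k}(1-a_{ij})(1-a_{ik})\le\frac{m-1}{2m}(m-w_i)^2 .
$$

Using $-y_iy_l\le\frac14(y_i-y_l)^2$ and the bounds on $R_\pi$, we obtain

$$
-\sum_\pi y_{\pi(1)}y_{\pi(2)}R_\pi\le\frac14\sum_\pi(y_{\pi(1)}-y_{\pi(2)})^2R_\pi\le(m-1)!\sum_i t\,\frac{(m-w_i)^2}{4}\,y_i^2. \tag{3}
$$

*Adding the two parts.* In the sum of (2) and (3), the coefficient of $(m-1)!\,y_i^2$ is a convex combination of $m$ and $2w_i+\frac14(m-w_i)^2$. Both numbers are at most $\frac14(m+1)^2$. This is clear for the first. For the second, $m\ge2$ gives

$$
2w_i+\frac{(m-w_i)^2}{4}\le mw_i+\frac{(m-w_i)^2}{4}=\frac{(m+w_i)^2}{4}\le\frac{(m+1)^2}{4}.
$$

Since $K=\frac14(m-1)!\,(m+1)^2$, the lemma follows. $\square$

To apply the lemma, we move from $J_n$ to $\tau(A)$ and write the derivative of the permanent in terms of differences of columns. Related identities are used by Roos [8] to approximate permanents.

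**Proof of Proposition 1.** For $0\le t\le1$ let

$$
\varphi(t)=\operatorname{per}\frac{E-tA}{n-t},
$$

so that $\varphi(0)=d_n$ and $\varphi(1)=\operatorname{per}\tau(A)$. Let $v_j=\mathbf 1-ta_j$ for $1\le j\le n$. Since $\sum_ka_k=\mathbf 1$,

$$
\frac{d}{dt}\,\frac{v_j}{n-t}=\frac{\mathbf 1-na_j}{(n-t)^2}=\frac1{(n-t)^2}\sum_{k\ne j}(a_k-a_j).
$$

Let $B_{jk}(y,z)$ be the permanent of $E-tA$ with columns $j$ and $k$ replaced by $y$ and $z$. This is a symmetric bilinear form. Differentiate $\varphi$ column by column, pair the terms $(j,k)$ and $(k,j)$, and use $v_k-v_j=-t(a_k-a_j)$:

$$
\begin{aligned}
(n-t)^{n+1}\varphi'(t)&=\sum_{j<k}\big[B_{jk}(a_k-a_j,\,v_k)+B_{jk}(v_j,\,a_j-a_k)\big]\\
&=-t\sum_{j<k}B_{jk}(a_k-a_j,\,a_k-a_j).
\end{aligned}
$$

Each vector $a_k-a_j$ has coordinate sum zero, so the lemma applies to each term after a permutation of the columns. The mean of the columns is $\mathbf 1/n$, so $\sum_{j<k}|a_k-a_j|^2=nr^2$. Therefore

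$$
\varphi'(t)\le \frac{Knr^2\,t}{(n-t)^{n+1}}=\frac{Knr^2}{n-1}\cdot\frac{d}{dt}\,\frac{t-1}{(n-t)^n}.
$$

Integrating over $[0,1]$ gives

$$
\operatorname{per}\tau(A)-d_n\le\frac{Knr^2}{(n-1)\,n^n}=\frac{d_n\,r^2}{4(n-2)}.\qquad\square
$$

## 3. The lower bound

**Proof of Proposition 2** (following [5, 6, 7]). By continuity we may assume that all entries of $A$ are positive. After permuting the columns, we may also assume that the last column $(c_1,\dots,c_n)$ satisfies $\sum_i(c_i-1/n)^2\ge r^2/n$. Define

$$
f_n(x_1,\dots,x_n)=\prod_{i=1}^n\sum_{j=1}^na_{ij}x_j,\qquad f_{k-1}=\frac{\partial f_k}{\partial x_k}\bigg|_{x_k=0}\quad(2\le k\le n).
$$

Then $f_k$ is homogeneous of degree $k$ in $x_1,\dots,x_k$, and every monomial of degree $k$ has a positive coefficient in it. Also $f_1=(\operatorname{per}A)\,x_1$.

*Step 1: $f_k$ has no zero in $H_k=\{z\in\mathbb C^k\setminus\mathbb R^k:\operatorname{Im}z_j\ge0\text{ for all }j\}$.*

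On $H_n$, every linear factor of $f_n$ has positive imaginary part. Suppose the claim holds for some $k\ge2$, and let $z\in H_{k-1}$. Then $(z,s)\in H_k$ whenever $\operatorname{Im}s\ge0$. So the $k$ roots $s_1,\dots,s_k$ of $s\mapsto f_k(z,s)$ have negative imaginary parts. Hence

$$
f_{k-1}(z)=-f_k(z,0)\sum_i\frac1{s_i}\ne0,
$$

because each $1/s_i$ has positive imaginary part.

*Step 2: if $k\ge2$ and $f_k\ge\kappa\,x_1\cdots x_k$ for all positive arguments, then $f_{k-1}\ge\kappa\,\frac{d_k}{d_{k-1}}\,x_1\cdots x_{k-1}$ for all positive arguments.*

Fix $x\in(0,\infty)^{k-1}$. The polynomial $s\mapsto f_k(x,s)$ has positive coefficients, and by Step 1 it has no root with $\operatorname{Im}s>0$. Its roots are therefore real and negative. Thus $f_k(x,s)=f_k(x,0)\prod_{i=1}^k(1+\lambda_is)$ with all $\lambda_i>0$. Put $\lambda=\sum_i\lambda_i$, so that $f_{k-1}(x)=\lambda f_k(x,0)$. For $s>0$, the AM–GM inequality gives

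$$
\kappa\,x_1\cdots x_{k-1}\,s\le f_k(x,0)\Big(1+\frac{\lambda s}{k}\Big)^k .
$$

Taking $s=\frac{k}{(k-1)\lambda}$ proves the claim, since $(1-1/k)^{k-1}=d_k/d_{k-1}$.

*Step 3: the last column.* For positive $x_1,\dots,x_{n-1}$ put $\ell_i=\sum_{j<n}a_{ij}x_j$. Apply AM–GM first with the weights $c_i$, and then to each $\ell_i$ with the weights $a_{ij}/(1-c_i)$:

$$
f_{n-1}=\Big(\prod_i\ell_i\Big)\sum_i\frac{c_i}{\ell_i}\ \ge\ \prod_i\ell_i^{\,1-c_i}\ \ge\ \prod_i\Big[(1-c_i)^{1-c_i}\prod_{j<n}x_j^{a_{ij}}\Big].
$$

The right side equals $x_1\cdots x_{n-1}\prod_i(1-c_i)^{1-c_i}$. Applying Step 2 for $k=n-1,\dots,2$ yields

$$
\operatorname{per}A\ge d_{n-1}\prod_i(1-c_i)^{1-c_i}.
$$

The function $u\log u$ has second derivative at least $1$ on $(0,1]$, and the numbers $1-c_i$ have mean $1-1/n$. Taylor's theorem at this mean gives

$$
\sum_i(1-c_i)\log(1-c_i)\ge(n-1)\log\Big(1-\frac1n\Big)+\frac12\sum_i\Big(c_i-\frac1n\Big)^2 .
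$$

Hence $\operatorname{per}A\ge d_{n-1}(1-1/n)^{n-1}e^{r^2/(2n)}=d_n\,e^{r^2/(2n)}$. $\square$

## 4. Orders two and three

If $n=2$, then $\tau(A)$ is $A$ with its columns exchanged, so equality always holds.

For $n=3$ we reduce to Schur's inequality, as in [5]. Let $M=(m_{ij})$ be a $3\times3$ matrix with all row sums equal to $s$. Inclusion–exclusion over the columns (Ryser's formula) gives

$$
\operatorname{per}M=s^3-\sum_j\prod_i(s-m_{ij})+\sum_j\prod_im_{ij}.
$$

Applying this to $A$ and to $E-A=2\tau(A)$, we get

$$
8\big(\operatorname{per}A-\operatorname{per}\tau(A)\big)=\sum_j\Big[\prod_i(1+a_{ij})-9\prod_i(1-a_{ij})+8\prod_ia_{ij}\Big].
$$

If a column has entries $x\ge y\ge z\ge0$ in some order, then $x+y+z=1$ and its term equals

$$
2\big[1-4(xy+yz+zx)+9xyz\big]=2\big[(x-y)^2(x+y-z)+z(x-z)(y-z)\big]\ge0 .
$$

This proves the inequality.

Since $x+y-z>0$, the term vanishes exactly when $x=y$ and $z\in\{0,x\}$. So equality holds exactly when every column is $(\frac13,\frac13,\frac13)$ or a permutation of $(\frac12,\frac12,0)$. The seven matrices listed in the Theorem have this property.

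Conversely, suppose that $A$ has this property and that $h$ of its columns are $(\frac13,\frac13,\frac13)$. Summing any row shows that $1-h/3$ is a multiple of $\frac12$, so $h=3$ or $h=0$. If $h=3$, then $A=J_3$. If $h=0$, then $E-2A$ is a zero–one matrix with all row and column sums equal to one, that is, a permutation matrix. This completes the proof of the Theorem. $\square$

## References

[1] M. Marcus and H. Minc, On a conjecture of B. L. van der Waerden, *Proc. Cambridge Philos. Soc.* 63 (1967), 305–309.

[2] E. T. H. Wang, On a conjecture of M. Marcus and H. Minc, *Linear and Multilinear Algebra* 5 (1977), 145–148.

[3] T. H. Foregger, Remarks on a conjecture of M. Marcus and H. Minc, *Linear and Multilinear Algebra* 7 (1979), 123–126.

[4] G.-S. Cheon and I. M. Wanless, An update on Minc's survey of open problems involving permanents, *Linear Algebra Appl.* 403 (2005), 314–342.

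[5] Y. Lavi, The Marcus–Minc transform inequality, arXiv:2609.29262 (2026).

[6] L. Gurvits, Van der Waerden/Schrijver–Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all, *Electron. J. Combin.* 15 (2008), R66.

[7] M. Laurent and A. Schrijver, On Leonid Gurvits's proof for permanents, *Amer. Math. Monthly* 117 (2010), 903–911.

[8] B. Roos, New permanent approximation inequalities via identities, arXiv:1612.03702 (2016).
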